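\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\hf}{\hat{f}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newenvironment{proof}{{\bf Proof:}\newline}{\begin{flushright}$\Box$\end{flushright}}

\begin{document}

\title{Quasisymmetric Conjugacies Between Piecewise Expanding Unimodal Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a typical piecewise expanding unimodal map, every quasisymmetric
conjugacy to another such map is smooth. For each of the remaining
conjugacies, the logarithm of the quasisymmetric distortion at scale $r$ is
comparable to the iterated logarithm of $1/r$. This answers a question of
Grotta-Ragazzo and Smania.
\end{abstract}

\section{Introduction}
\subsection{Quasisymmetric classification of maps with a corner}

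\paragraph{Piecewise expanding maps.}
The maps of this paper are smooth and expanding on each side of their turning
point, where they have a corner. The model is the tent family
\[ T_{s}(x)=1-s|x|\; ,\qquad 1<s\leq 2\; . \]
Mixing maps of this kind are classified topologically by their entropy
\cite{parry}, and a topological class typically has codimension one
\cite{bs2}. Smooth classes are much smaller, because a smooth conjugacy
preserves the multiplier of each periodic orbit.

\paragraph{Quasisymmetric conjugacies.}
A homeomorphism between intervals is quasisymmetric if it sends any two
adjacent intervals of equal length to intervals of uniformly comparable
length. Quasisymmetric classes lie between smooth and topological classes.
The problem is to say where.

\paragraph{Earlier results.}
For smooth maps, quasisymmetric classes are as large as they can be. Jakobson
and \'Swi\c{a}tek \cite{js} showed that they are the topological classes for a
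wide range of S-unimodal maps. The real quadratic family was settled in
\cite{gs} and \cite{lyu}. Clark and van Strien \cite{cvs} treated $C^{3}$ maps
without parabolic cycles whose corresponding critical points have equal
integer orders. Maps with finite critical orbits had been handled in
\cite{jiang}. Li \cite{li} determined which smooth maps are quasisymmetrically
conjugate to piecewise affine ones.

Much less is known when both maps are piecewise expanding. The conjugacy is
H\"older continuous \cite{bs1}. Grotta-Ragazzo and Smania
\cite[Section 11]{grs} raised the question of whether topological and
quasisymmetric classes agree. Under strong assumptions on the dynamics, they
found an obstruction which splits some topological classes into
qu\-a\-si\-symmetric classes of finite codimension. They observed that this
obstruction is absent for unimodal maps, and asked whether there are others.

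\paragraph{What this paper contributes.}
There are others, and for almost every unimodal map they are as strong as
possible: the quasisymmetric class is the smooth class. Thus the typical
picture is the opposite of the one for smooth maps. We also find the rate at
which a non-smooth conjugacy fails to be quasisymmetric. The rate is extremely
slow, so the failure cannot be seen on any practical range of scales.

\paragraph{Origin of the method.}
The notion of critical pull-back is taken from \cite{js}. There, a correspondence between two
maps is marked at the critical value and pulled back by a folding branch. The
distortion of the result is bounded by counting the operations which affect a
given point. For a quadratic critical point, the pull-back is conformal and
need not be counted. We pull back pairs of intervals through a
corner, where each pull-back has a definite cost. A count of folds gives our upper
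bound. A suitable choice of marked points makes all the costs add up, and this
gives the lower bound.

The auxiliary arguments are adapted from known ones. Lemma~\ref{lem:growth} is
a growth lemma in the tradition of \cite{ly}. Section~\ref{sec:smooth} follows
the reasoning of Liv\v{s}ic \cite{liv} and of Shub and Sullivan \cite{ss}. The
comparison of phase and parameter in Section~\ref{sec:typ} is of the kind used
in \cite{bm}, \cite{bruin} and \cite{schn}. That the critical orbit of a
generic tent map produces many patterns of folding was exploited, for a
topological purpose, in \cite{bbd}.

\subsection{The maps and their critical orbits}

\paragraph{Assumptions.}
Fix $0<\alpha\leq 1$.

\begin{defi}
The class $\cE$ consists of the continuous maps $f$ of $[-1,1]$ into itself
which increase on $[-1,0]$, decrease on $[0,1]$, and on each of these two
closed intervals are $C^{1+\alpha}$ with $|f'|>1$.
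\end{defi}

We write $c_{n}=f^{n}(0)$. The map is called {\bf mixing} if $c_{2}<0<c_{1}$,
the {\bf core} $I=[c_{2},c_{1}]$ is mapped onto itself, and each non-trivial
subinterval of $I$ is mapped onto $I$ by some iterate. It is well known that
$T_{s}$ is mixing for $s>\sqrt{2}$.

\paragraph{Long returns.}
\begin{defi}
Let $V=(-v,v)$ with $0<v\leq 1/4$. A time $n$ is a {\bf long return} to $V$ if
$c_{n}\in V$ and $f^{n-1}$ maps some interval $[u,c_{1}]$ homeomorphically
onto $[c_{n},v]$.
\end{defi}

\begin{defi}
A map $f\in\cE$ is {\bf rich} if, for some $V$, the points $c_{n}$ which
correspond to long returns are dense in $V$. It is {\bf Diophantine} if there
are $V$ and $M$ such that
\begin{itemize}
\item
every interval $Z\subset V$ contains $c_{n}$ for some long return
$n\leq |Z|^{-M}$,
\item
$|c_{n}|\geq (n+1)^{-M}$ for all $n\geq 1$.
\end{itemize}
\end{defi}

Both properties survive when $V$ is made smaller. A Diophantine map is rich,
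and the critical orbit of a rich map is infinite.

\paragraph{Two maps.}
Until Section~\ref{sec:typ}, $f$ and $\hf$ are mixing maps from $\cE$, and $h$
is an increasing homeomorphism between their cores with
$h\circ f=\hf\circ h$. Necessarily $h(0)=0$. The distortion of $h$ down to
scale $r$ is
\[ Q(r)=\sup\left\{ \frac{|hX|}{|hY|} :
X,Y\subset I \mbox{ adjacent intervals},\ |X|=|Y|\geq r \right\}\; . \]
So $h$ is quasisymmetric exactly when $Q$ is bounded.

\subparagraph{Notational conventions.}
Objects which belong to $\hf$ carry a hat. The numbers $1<\lambda\leq L$ bound
$|f'|$ and $|\hf'|$ from below and from above. The letter $K$ stands for a
positive constant which depends only on the maps, or family of maps, and on
the objects already fixed. Its value may change from one occurrence to the
next, except when it has a subscript. We write $A\asymp B$ if
$K^{-1}\leq A/B\leq K$. Finally, $\log^{*}x$ is the least number of times the
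logarithm must be applied to $x$ to give a value not exceeding $1$.

\subsection{Statement of the results}

\paragraph{The main results.}\mbox{}

\medskip\noindent
{\bf Theorem 1}

\begin{em}
If $f$ is rich, the following are equivalent:
\begin{enumerate}
\item $h$ is quasisymmetric.
\item Corresponding periodic orbits in the two cores have equal multipliers.
\item $h$ is a $C^{1+\alpha}$ diffeomorphism.
\end{enumerate}
\end{em}

\medskip\noindent
{\bf Theorem 2}

\begin{em}
If $f$ is Diophantine and $h$ is not a $C^{1+\alpha}$ diffeomorphism, then for
all small $r$
\[ K^{-1}\log^{*}(1/r)\leq \log Q(r)\leq K\log^{*}(1/r)\; . \]
\end{em}

\paragraph{Typical maps.}
\begin{defi}\label{defi:trans}
Let $\Omega$ be a compact interval and $f_{t}\in\cE$ for $t\in\Omega$. Suppose
that $(t,x)\mapsto f_{t}(x)$ is $C^{1+\alpha}$ on $\Omega\times[-1,0]$ and on
$\Omega\times[0,1]$, with $1<\lambda\leq|\partial_{x}f|\leq L$ and
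$|\partial_{t}f|\leq B$. Put $\xi_{n}(t)=f_{t}^{n}(0)$. The family is
{\bf transversal} if there is $n_{0}\geq 2$ such that, everywhere on $\Omega$,
\[ \xi_{j}\neq 0 \mbox{ for } 1\leq j<n_{0}\qquad\mbox{and}\qquad
|\xi_{n_{0}}'|>\frac{B}{\lambda-1}\; . \]
\end{defi}

\noindent
{\bf Theorem 3}

\begin{em}
In a transversal family, $f_{t}$ is Diophantine for Lebesgue almost every $t$.
\end{em}

\paragraph{Consequences.}
The following two statements are proved in Section~\ref{sec:cons}.

\medskip\noindent
{\bf Corollary 1}

\begin{em}
There is a set $S\subset(\sqrt{2},2)$ of full measure such that Theorems 1 and
2 apply to every mixing $f\in\cE$ whose entropy is $\log s$ with $s\in S$.
\end{em}

\medskip\noindent
{\bf Corollary 2}

\begin{em}
For each $s\in S$ there are piecewise linear maps in $\cE$, arbitrarily close
to $T_{s}$, which are topologically but not quasisymmetrically conjugate to
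$T_{s}$ on their cores.
\end{em}

\medskip
Some assumption on the critical orbit is necessary, as the comment after
Proposition~\ref{prop:upper} shows. We do not know whether richness in
Theorem 1 can be weakened to density of the critical orbit.

\paragraph{The strategy of the proof.}
Take a very short interval $X$ next to a much longer interval $Y$. Wait until
the critical orbit lands at the far end of $X$, and pull both intervals back
to the turning point. Near the turning point there are now two copies of $X$
side by side, followed by a copy of $Y$. For a symmetric corner, the ratio of
the short interval to the long one has doubled. After enough repetitions the
two intervals are comparable. In this way, a comparison between two widely
different scales is turned into a comparison at a single scale, where
quasisymmetry applies. This forces $h$ to preserve multipliers.

\section{Monotone branches}

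\subsection{Distortion and H\"older continuity}

\begin{fact}\label{fa:dist}
If $f^{n}$ is monotone on an interval containing $x$ and $y$, then
\[ \left|\log\frac{Df^{n}(x)}{Df^{n}(y)}\right|\leq
K|f^{n}(x)-f^{n}(y)|^{\alpha}\; . \]
\end{fact}
\begin{proof}
The function $\log|f'|$ is $\alpha$-H\"older on each side of $0$, and
$|f^{j}(x)-f^{j}(y)|\leq\lambda^{j-n}|f^{n}(x)-f^{n}(y)|$ for $j\leq n$.
\end{proof}

For any interval $X$, whether it contains $0$ or not,
\begin{equation}\label{eq:fold}
\lambda|X|/2\leq |fX|\leq L|X|\; .
\end{equation}

The H\"older estimate below is known. We include the short proof because its
first part is needed later.

\begin{lem}\label{lem:holder}
Suppose that $0$ is not periodic. If $\delta$ is small, every interval
$X\subset I$ has an iterate of length at least $\delta$. Moreover, there are
$M_{0}\geq 1$ and $\epsilon_{0}>0$ such that
\[ |X|^{M_{0}}\leq|hX|\leq|X|^{1/M_{0}}\qquad
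\mbox{whenever } |X|\leq\epsilon_{0}\; . \]
\end{lem}
\begin{proof}
Choose $N$ with $\lambda^{N}\geq 4$, and $\delta$ with
$L^{N}\delta<\min_{1\leq j\leq N}|c_{j}|$. Let $|X|<\delta$. If both $f^{i}X$
and $f^{j}X$ contained $0$ for some $0\leq i<j<N$, then $f^{j}X$ would contain
$0$ and $c_{j-i}$, and it is too short for that. So $X$ is folded at most once
in $N$ steps, and $|f^{N}X|\geq 2|X|$.

Consequently $|f^{n}X|\geq\delta$ for some $n\leq K\log(1/|X|)+K$. The
interval $\hf^{n}(hX)=h(f^{n}X)$ then has length bounded below, so
$|hX|\geq K^{-1}L^{-n}$. This gives the first inequality. For the second,
exchange the two maps.
\end{proof}

\subsection{Growth of pieces}

\paragraph{The setting.}
The next lemma will be used once in phase space and once in parameter space,
so we state it in a form which covers both.

Let $\Omega$ be a compact interval and let $f_{t}\in\cE$, $t\in\Omega$,
satisfy $\lambda\leq|f_{t}'|\leq L$. Let $\xi_{n}:\Omega\rightarrow[-1,1]$,
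$n\geq n_{0}$, be continuous functions with
$\xi_{n+1}(t)=f_{t}(\xi_{n}(t))$. An interval $\omega\subset\Omega$ is a
{\em piece of order} $n$ if none of the $\xi_{j}$ with $n_{0}\leq j<n$
vanishes in its interior.

\begin{defi}
The sequence $\xi_{n}$ is {\bf regular} with constant $K_{0}$ if, in the
interior of each piece of order $n$, the functions
$\xi_{n_{0}},\ldots,\xi_{n}$ are $C^{1}$ with non-zero derivative, and
\[ \sup|\xi_{n}'|\leq K_{0}\inf|\xi_{n}'|\; ,\qquad
K_{0}^{-1}\lambda^{n-j}\leq\frac{|\xi_{n}'|}{|\xi_{j}'|}\leq K_{0}L^{n-j}
\quad (n_{0}\leq j\leq n)\; . \]
\end{defi}

The {\em weight} of a piece of order $n$ is
$w(\omega)=|\omega|/|\xi_{n}(\omega)|$. It is the value of $1/|\xi_{n}'|$ at
some point of $\omega$. Let $\cP$ be a finite collection of pieces of order
$n$ with disjoint interiors. We denote its total length by $|\cP|$ and its
total weight by $w(\cP)$. Cutting at the zeros of
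$\xi_{n},\ldots,\xi_{n+m-1}$ turns it into a collection $\cP_{m}$ of pieces of
order $n+m$.

\begin{lem}\label{lem:growth}
Let $\xi_{n}$ be regular, and choose $N$ with $\lambda^{N}\geq 4K_{0}^{2}$.
Suppose that $|f_{t}^{j}(0)|\geq d_{0}>0$ for $1\leq j\leq N$ and all
$t\in\Omega$. Then
\[ w(\cP_{m})\leq K_{1}\left(2^{-m/N}w(\cP)+|\cP|\right)\; , \]
where $K_{1}$ depends only on $K_{0}$, $N$, $L$ and $d_{0}$.
\end{lem}
\begin{proof}
If $\omega'$ is a piece of order $n+m$ inside a piece $\omega$ of order $n$,
regularity gives $w(\omega')\leq K_{0}^{2}\lambda^{-m}w(\omega)$. For $m=N$
this is at most $w(\omega)/4$. Each step at most doubles the number of pieces,
since $\xi_{n}$ is monotone on a piece of order $n$.

Put $\delta=d_{0}/(2K_{0}L^{N})$. We claim that if
$|\xi_{n}(\omega)|<\delta$, then $\omega$ is cut at most once in $N$ steps.
Let $i<N$ be the first index for which $\xi_{n+i}$ vanishes inside $\omega$.
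This zero is unique, and $|\xi_{n+i}|\leq K_{0}L^{i}\delta$ on $\omega$. For
$1\leq j<N-i$ we get
\[ |\xi_{n+i+j}(t)-f_{t}^{j}(0)|\leq K_{0}L^{N}\delta<d_{0}\; , \]
so $\xi_{n+i+j}$ has no zero in $\omega$. The claim follows.

Any other piece has $w(\omega)\leq|\omega|/\delta$. Therefore
\[ w(\cP_{N})\leq w(\cP)/2+2^{N}|\cP|/\delta\; . \]
Iterate this inequality. The last steps, fewer than $N$ of them, multiply the
weight by at most $2^{N}K_{0}^{2}$.
\end{proof}

\paragraph{Proper collections.}
Call $\cP$ {\em proper} if $w(\cP)\leq 2K_{1}|\cP|$. By
Lemma~\ref{lem:growth}, $\cP_{m}$ is proper for all large $m$, whatever $\cP$
is. Put $\delta_{1}=1/(4K_{1})$ and call a piece of order $n$ {\em long} if
$|\xi_{n}(\omega)|\geq\delta_{1}$. The other pieces have total length at most
$\delta_{1}w(\cP)$. Hence:

\begin{fact}\label{fa:half}
The long pieces of a proper collection make up at least half of its length.
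\end{fact}

\subsection{Branches which cover the turning point}

\begin{lem}\label{lem:cover}
Let $f\in\cE$ and $\eta,\eta'>0$. There are $b>0$ and finitely many closed
intervals $A$ of length at most $\eta'$, each with an integer $m=m(A)\geq 0$,
such that:
\begin{itemize}
\item
$0\notin f^{j}A$ for $j<m$, and $f^{m}A$ contains $[-b,b]$ in its interior.
\item
Every subinterval of $[-1,1]$ of length $\eta$ contains an $A$ on which
$f^{m}$ increases, and another on which $f^{m}$ decreases.
\end{itemize}
The same data work for all maps in $\cE$ uniformly close to $f$.
\end{lem}
\begin{proof}
Call $z$ precritical if its orbit hits $0$. If this first happens at time $m$,
let the sign of $z$ be the sign of $Df^{m}(z)$. Precritical points are dense,
because an interval without them would grow exponentially.

Let $z$ be precritical, with first hit at time $m$. The map $f^{m+1}$ takes
small one-sided neighborhoods of $z$ monotonically, and with opposite
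orientations, onto intervals with right endpoint $c_{1}$. Take a precritical
point interior to both images. Its two preimages near $z$ are precritical and
have opposite signs. So the points of each sign are dense.

Choose a finite set which contains points of both signs in the middle third of
every interval of length $\eta$, and let the $A$ be small neighborhoods of
these points. The stated properties are open in the uniform topology.
\end{proof}

\section{Critical pull-back}\label{sec:pull}

In this section $f$ is rich. We make $V$ so small that $V\subset I$, that
$|V|<\min(1/4,\epsilon_{0},c_{1}-c_{3})$, and that $V$ contains no $c_{n}$ with
$n\geq 1$ and $\lambda^{n}<4$.

\paragraph{Pairs.}
A {\em pair} consists of two non-trivial intervals $X=[x,y]$ and $Y=[y,z]$
contained in $V$. Its two ratios are
\[ \tau=\log\frac{|X|}{|Y|}\; ,\qquad \hat{\tau}=\log\frac{|hX|}{|hY|}\; . \]
The corners of the two maps enter through the positive numbers
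\[ \theta=\log\left(1+\frac{|f'(0^{+})|}{|f'(0^{-})|}\right)\; ,\qquad
\hat{\theta}=\log\left(1+\frac{|\hf'(0^{+})|}{|\hf'(0^{-})|}\right)\; . \]

\subsection{A single step}

\begin{prop}\label{prop:step}
There is $\beta>0$ with the following property. For each pair $(X,Y)$ there is
a pair $(X',Y')$, with ratios $\tau'$ and $\hat{\tau}'$, such that
$|X'\cup Y'|\leq|X\cup Y|/2$ and
\[ |\tau'-\tau-\theta|+|\hat{\tau}'-\hat{\tau}-\hat{\theta}|\leq
K|X\cup Y|^{\beta}\; . \]
If $f$ is Diophantine, we can also arrange that
$1/|X'|\leq\exp(|X|^{-K})$.
\end{prop}
\begin{proof}
{\em Marking.} Let $M_{1}=M_{0}(M_{0}+1)$ and $Z=[x,x+|X|^{M_{1}}]$. By
Lemma~\ref{lem:holder},
\[ |Z|\leq|X|^{2}\; ,\qquad |hZ|\leq|X|^{M_{0}+1}\leq|X|\cdot|hX|\; . \]
Choose a long return $n$ with $c_{n}\in Z$, and put $X_{*}=[c_{n},y]$.
Replacing $X$ by $X_{*}$ changes each of the two ratios by at most $2|X|$.

{\em The monotone part.} The map $f^{n-1}$ takes an interval $[u,c_{1}]$
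homeomorphically onto $[c_{n},v]$, which contains $X_{*}\cup Y$. Let $U_{X}$
and $U_{Y}$ be the preimages of $X_{*}$ and $Y$ in $[u,c_{1}]$. The interval
$U_{X}$ ends at $c_{1}$, and $U_{Y}$ is its left neighbor. By
Fact~\ref{fa:dist},
\[ \left|\log\frac{|U_{X}|}{|U_{Y}|}-\log\frac{|X_{*}|}{|Y|}\right|\leq
K|X\cup Y|^{\alpha}\; . \]

{\em The fold.} Since $|U_{X}\cup U_{Y}|<c_{1}-c_{3}$, both intervals have
preimages in $I$ on each side of $0$. Let $X'$ be the full preimage of
$U_{X}$, which is an interval around $0$. Let $Y'$ be the preimage of $U_{Y}$
to the right of $0$. It is the right neighbor of $X'$. We have
\[ |X'\cup Y'|\leq 2\lambda^{-n}|X\cup Y|\leq|X\cup Y|/2<v\; , \]
so $(X',Y')$ is a pair. Up to factors $\exp(\pm K|X\cup Y|^{\alpha})$,
\[ |X'|=\frac{|U_{X}|}{|f'(0^{-})|}+\frac{|U_{X}|}{|f'(0^{+})|}\; ,\qquad
|Y'|=\frac{|U_{Y}|}{|f'(0^{+})|}\; . \]
This proves the estimate for $\tau'$.

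The images of all these intervals under $h$ are related by $\hf$ in the same
way. The same computation therefore estimates $\hat{\tau}'$, with error
$K|h(X\cup Y)|^{\alpha}+2|X|$. By Lemma~\ref{lem:holder} we can take
$\beta=\alpha/M_{0}$.

In the Diophantine case choose $n\leq|Z|^{-M}=|X|^{-MM_{1}}$. The last claim
then follows from $|X'|\geq L^{-n}|X|/2$ and $|X|\leq 1/4$.
\end{proof}

\subsection{Repeated pull-back}

\begin{prop}\label{prop:iter}
For each pair $(X,Y)$ and each $k\geq 1$ there is a pair $(X_{k},Y_{k})$ whose
ratios satisfy
\[ |\tau_{k}-\tau-k\theta|\leq K\; ,\qquad
|\hat{\tau}_{k}-\hat{\tau}-k\hat{\theta}|\leq K\; . \]
If $f$ is Diophantine, then in addition
\[ \log^{*}(1/|X_{k}|)\leq k+\log^{*}(1/|X|)+K\; . \]
The constants do not depend on $k$ or on the pair.
\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:step} $k$ times, starting from $X_{0}=X$. The
total length of the pair is at least halved at each step, so the errors are
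dominated by a geometric series.

In the Diophantine case, the numbers $x_{j}=1/|X_{j}|\geq 4$ satisfy
$x_{j+1}\leq\exp(x_{j}^{K_{2}})$ for some $K_{2}\geq 1$. Put
$y_{j}=x_{j}^{2K_{2}}$. Since $x_{j}^{K_{2}}\geq 2K_{2}$, we get
$y_{j+1}\leq\exp y_{j}$. Hence
$\log^{*}x_{k}\leq k+\log^{*}y_{0}\leq k+\log^{*}x_{0}+K$.
\end{proof}

\section{Estimates of quasisymmetric distortion}

\subsection{Distortion bounded by the number of folds}

\begin{prop}\label{prop:upper}
If $f$ is Diophantine, then $\log Q(r)\leq K\log^{*}(1/r)$ for small $r$.
\end{prop}
\begin{proof}
Fix a small $\delta>0$. Let $X$ and $Y$ be adjacent with $|X|=|Y|\geq r$, and
put $T=X\cup Y$. By Lemma~\ref{lem:holder} there is a first time $n\geq 0$ at
which $|f^{n}T|\geq\delta$. Let $j_{1}<\cdots<j_{p}$ be the times before $n$
at which $f^{j}T$ contains $0$.

{\em The cost of the folds.} For $A\subset T$, follow the relative length
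$|f^{j}A|/|f^{j}T|$. By (\ref{eq:fold}) it changes by a bounded factor at each
of the times $j_{i}$. By Fact~\ref{fa:dist} it changes by a bounded factor
over each of the $p+1$ remaining stretches of time. So the total change is by
a factor between $K^{-p-1}$ and $K^{p+1}$. The same holds for $hA\subset hT$
under $\hf$, with the same $p$.

Taking $A=X$, we get $|f^{n}X|\geq K^{-p-1}$. By Lemma~\ref{lem:holder},
$|\hf^{n}(hX)|\geq K^{-p-1}$ with a new constant. Going back with $\hf$, we
obtain $|hX|\geq K^{-p-1}|hT|$. The same is true of $Y$. Thus
\begin{equation}\label{eq:count}
\left|\log\frac{|hX|}{|hY|}\right|\leq K(p+1)\; .
\end{equation}

{\em The number of folds.} Put $x_{i}=1/|f^{j_{i}}T|$, so that
$x_{i}>1/\delta$ and $x_{1}\leq 1/r$. Let $m=j_{i+1}-j_{i}$. The interval
$f^{j_{i+1}}T$ contains $0$ and $c_{m}$, hence $x_{i+1}\leq(m+1)^{M}$. Its
length is at least $\lambda^{m}/(2x_{i})$ and less than $1$, hence
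$m\leq\log(2x_{i})/\log\lambda$. If $\delta$ is small, it follows that
\[ x_{i+1}\leq(\log x_{i})^{M+1}\qquad\mbox{and so}\qquad
x_{i+2}\leq\log x_{i}\; . \]
Therefore $p\leq 2\log^{*}(1/r)+2$.
\end{proof}

\subparagraph{Comment.}
Inequality (\ref{eq:count}) only requires that $0$ is not periodic. If $0$ is
not recurrent and $\delta$ is small, then $p\leq 1$. In that case every
conjugacy is quasisymmetric, whatever the multipliers are.

\subsection{Distortion forced by a periodic orbit}

Suppose that $0$ is not periodic. For a periodic point $p\in I$ of period $q$,
define
\[ \gamma(p)=\frac{\log|D\hf^{q}(h(p))|}{\log|Df^{q}(p)|}\; . \]

\begin{prop}\label{prop:lower}
Let $f$ be rich and let $V$ be as in Section~\ref{sec:pull}. Suppose that
$\gamma(p)\neq\hat{\theta}/\theta$ for some periodic point $p\in V$. Then $Q$
is unbounded. If $f$ is Diophantine, then
$\log Q(r)\geq K^{-1}\log^{*}(1/r)$ for small $r$.
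\end{prop}
\begin{proof}
We begin with an elementary remark. Let $X$ and $Y$ be adjacent, with
$|X|\leq|Y|\leq m|X|$ for an integer $m$. Divide $Y$ into $m$ equal parts and
compare them one after another with the neighboring part of $X$ of the same
length. This bounds $|hY|$ by $mQ(|X|/m)^{m}|hX|$. Also
$|hX|\leq Q(|X|)|hY|$. So
\begin{equation}\label{eq:chain}
\left|\log\frac{|hX|}{|hY|}\right|\leq m\log Q(|X|/m)+\log m\; .
\end{equation}

Now fix $\epsilon>0$ so that $[p-\epsilon,p+\epsilon]\subset V$ and $f^{2q}$
is monotone on this interval. For $k\geq 1$ consider the pair
\[ X=[p-\epsilon e^{-k\theta},p]\; ,\qquad Y=[p,p+\epsilon]\; . \]
Apply $f^{2q}$ to $X$ until its length first exceeds $\epsilon$. If this takes
$j$ steps, Fact~\ref{fa:dist} gives $|X|\asymp|Df^{q}(p)|^{-2j}$ and
$|hX|\asymp|D\hf^{q}(h(p))|^{-2j}$. Thus $|hX|\asymp|X|^{\gamma(p)}$, and
\[ \tau=-k\theta\; ,\qquad |\hat{\tau}+k\theta\gamma(p)|\leq K\; . \]
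Pull this pair back $k$ times. By Proposition~\ref{prop:iter},
\[ |\tau_{k}|\leq K\; ,\qquad
|\hat{\tau}_{k}|\geq k\,|\hat{\theta}-\theta\gamma(p)|-K\; . \]
The lengths of $X_{k}$ and $Y_{k}$ are comparable, so (\ref{eq:chain}) applies
with $m$ independent of $k$. It shows that $\log Q(r_{k})\geq k/K$ for large
$k$, where $r_{k}=|X_{k}|/K$. In particular $Q$ is unbounded.

In the Diophantine case, Proposition~\ref{prop:iter} also gives
\[ \log^{*}(1/r_{k})\leq k+\log^{*}(e^{k\theta}/\epsilon)+K\leq 2k \]
for large $k$. Given a small $r$, take the largest $k$ with
$2k<\log^{*}(1/r)$. Then $r<r_{k}$, and so
$\log Q(r)\geq\log Q(r_{k})\geq k/K$.
\end{proof}

\subsection{Smoothness}\label{sec:smooth}

\begin{prop}\label{prop:smooth}
Suppose that the critical orbit is infinite, and that $\gamma(p)$ has the same
value $\gamma$ at all periodic points in some neighborhood of $0$. Then
$\gamma=1$ and $h$ is a $C^{1+\alpha}$ diffeomorphism.
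\end{prop}
\begin{proof}
{\em Branches with full image.} For an interval $X\subset I$, the sequence
$\xi_{n}=f^{n}|_{X}$, $n\geq 0$, is regular by Fact~\ref{fa:dist}. Its
constants, and hence $\delta_{1}$, do not depend on $X$. By
Fact~\ref{fa:half}, for all large $n$ the long pieces of order $n$ fill at
least half of $X$.

Apply Lemma~\ref{lem:cover} with $\eta=\delta_{1}$. Let $W$ be a closed
interval around $0$, contained in $[-b,b]\cap I$ and in the given
neighborhood. Each long piece $J$ contains an interval $J'$ which some
$f^{\nu}$, with $n\leq\nu\leq n+K$, maps monotonically onto $W$. By
Fact~\ref{fa:dist}, $|J'|\geq|J|/K$. So the intervals $J'$ have disjoint
interiors, their total length is at least $|X|/K$, and each has length at most
$2\lambda^{-n}$.

{\em The Lipschitz property.} Suppose that $X\subset W$. Then each $J'$
contains a point $p$ with $f^{\nu}(p)=p$, and
\[ |hJ'|\asymp|D\hf^{\nu}(h(p))|^{-1}=|Df^{\nu}(p)|^{-\gamma}\asymp
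|J'|^{\gamma}\; . \]
Hence $|hX|\geq K^{-1}\sum|J'|^{\gamma}$. If $\gamma<1$, the right side tends
to infinity with $n$, which is absurd. Exchanging the two maps excludes
$\gamma>1$. So $\gamma=1$ and $|hX|\geq|X|/K$. Exchanging the maps once more,
we conclude that $h$ is bi-Lipschitz near $0$. From now on we take $W$ inside
the region where this holds, and $X=W$.

{\em The derivative.} The function $u=\log h'$ is defined almost everywhere on
$W$ and is bounded. Let $\psi:W\rightarrow J'$ be the inverse of $f^{\nu}$.
From $h=\hf^{\nu}\circ h\circ\psi$ we get, almost everywhere on $W$,
\[ u=u\circ\psi+\Psi\; ,\qquad
\Psi=\log|D\hf^{\nu}\circ h\circ\psi|-\log|Df^{\nu}\circ\psi|\; . \]
By Fact~\ref{fa:dist} and the Lipschitz property, the $\alpha$-H\"older
constant of $\Psi$ is at most $K$.

Given $\epsilon>0$, choose a continuous $\tilde{u}$ with
$\int_{W}|u-\tilde{u}|\leq\epsilon$. Take $n$ so large that $\tilde{u}$ varies
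by at most $\epsilon$ on each $J'$. The intervals $J'$ have total length at
least $|W|/K$, so on one of them the average of $|u-\tilde{u}|$ is at most
$K\epsilon$. The corresponding $\psi$ has bounded distortion. Hence
$u\circ\psi$ is within $K\epsilon$ of a constant in $L^{1}(W)$.

Thus $u$ is a limit in $L^{1}(W)$ of functions with uniformly bounded
$\alpha$-H\"older constants. So it agrees almost everywhere with an
$\alpha$-H\"older function, and $h$ is a $C^{1+\alpha}$ diffeomorphism on $W$.

{\em Extension to the core.} The decreasing branch of $f$ maps $[0,c_{1}]$
onto $I$. Its inverse $\phi$ is a contraction of $I$, with a fixed point $a$.
Since $f$ is mixing, some point in the interior of $W$ is eventually mapped to
$a$. Its orbit avoids $0$, because the critical orbit is infinite. So $h$ is a
$C^{1+\alpha}$ diffeomorphism near $a$. For large $j$, the identity
$h=\hf^{j}\circ h\circ\phi^{j}$ extends this property to all of $I$.
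\end{proof}

\paragraph{Proof of Theorems 1 and 2.}
In Theorem 1, the third condition clearly implies the other two. The second
implies the third by Proposition~\ref{prop:smooth}.

Suppose that $h$ is not a $C^{1+\alpha}$ diffeomorphism. By
Proposition~\ref{prop:smooth}, there is a periodic point $p\in V$ with
$\gamma(p)\neq\hat{\theta}/\theta$. By Proposition~\ref{prop:lower}, $h$ is
not quasisymmetric. This completes the proof of Theorem 1. If $f$ is
Diophantine, Propositions~\ref{prop:lower} and \ref{prop:upper} give the two
inequalities of Theorem 2.

\section{Typical parameters}\label{sec:typ}

We now fix a transversal family and use the notation of
Definition~\ref{defi:trans}. Fact~\ref{fa:dist} holds uniformly in $t$. Put
\[ P_{n}(t)=|Df_{t}^{n-1}(\xi_{1}(t))|\; . \]

\subsection{Phase and parameter}

\begin{lem}\label{lem:reg}
For $n\geq n_{0}$ we have $|\xi_{n}'|\asymp P_{n}$ inside each piece of order
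$n$. The sequence $\xi_{n}$, $n\geq n_{0}$, is regular.
\end{lem}
\begin{proof}
Inside a piece of order $n+1$ we have
$\xi_{n+1}'=\partial_{t}f+\partial_{x}f\cdot\xi_{n}'$. Therefore
\[ |\xi_{n+1}'|-\frac{B}{\lambda-1}\geq
\lambda\left(|\xi_{n}'|-\frac{B}{\lambda-1}\right)\; . \]
By transversality, $|\xi_{n}'|\geq B/(\lambda-1)+\lambda^{n}/K$ for
$n\geq n_{0}$. So the quotient $\xi_{n+1}'/(\partial_{x}f\cdot\xi_{n}')$
differs from $1$ by at most $\min(1-1/\lambda,K\lambda^{-n})$. Multiplying
these quotients, we get $|\xi_{n}'|\asymp P_{n}$. This also gives the required
bounds on $|\xi_{n}'/\xi_{j}'|$.

For a piece $\omega$ of order $n$ it follows that $|\omega|\leq K\lambda^{-n}$,
and that $|\xi_{j}(\omega)|\leq K\lambda^{j-n}$ for $1\leq j\leq n$. So
$\log P_{n}$ varies on $\omega$ by at most
\[ K\sum_{j=1}^{n-1}\left(|\omega|+|\xi_{j}(\omega)|\right)^{\alpha}\leq K\; .
\]
Hence $|\xi_{n}'|$ is constant on $\omega$ up to a bounded factor.
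\end{proof}

In particular, each $\xi_{n}$ with $n\geq 1$ has finitely many zeros.

\begin{lem}\label{lem:phase}
Let $\omega$ be a piece of order $n\geq n_{0}$, and let $t$ belong to its
middle third. Then $f_{t}^{n-1}$ is monotone on an interval $[u,\xi_{1}(t)]$
whose image has length at least $|\xi_{n}(\omega)|/K$. The direction of
monotonicity is the same for all such $t$.
\end{lem}
\begin{proof}
For $n_{0}\leq j<n$, the function $\xi_{j}$ is monotone and has no zero inside
$\omega$. By Lemma~\ref{lem:reg}, this implies
\[ |\xi_{j}(t)|\geq|\omega|P_{j}(t)/K\; . \]
The same inequality holds for $1\leq j<n_{0}$, because these $\xi_{j}$ are
bounded away from $0$.

Let $U=[\xi_{1}(t)-\rho|\omega|,\xi_{1}(t)]$, where $\rho$ is a small
constant. Suppose that $j<n$ and that $f_{t}^{j-1}$ is monotone on $U$. By
Fact~\ref{fa:dist},
\[ |f_{t}^{j-1}U|\leq K\rho|\omega|P_{j}(t)<|\xi_{j}(t)|\; , \]
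so $f_{t}^{j-1}U$ does not contain $0$. By induction, $f_{t}^{n-1}$ is
monotone on $U$. Its image has length comparable to $|\omega|P_{n}(t)$, hence
to $|\xi_{n}(\omega)|$. The direction is determined by the signs of
$\xi_{1},\ldots,\xi_{n-1}$, which are constant inside $\omega$.
\end{proof}

\subsection{Proof of Theorem 3}

\paragraph{Localization.}
Let $K_{0}$ be the regularity constant and $N$ the integer of
Lemma~\ref{lem:growth}. For all but finitely many $t_{0}\in\Omega$, none of
$\xi_{1},\ldots,\xi_{N}$ vanishes at $t_{0}$. It is enough to prove the
theorem on a neighborhood of each such $t_{0}$.

On some neighborhood of $t_{0}$, Lemma~\ref{lem:growth} applies and provides
$K_{1}$ and $\delta_{1}$. Let $\delta_{2}$ be the lower bound which
Lemma~\ref{lem:phase} gives for long pieces. Apply Lemma~\ref{lem:cover} to
$f_{t_{0}}$, with $\eta=\delta_{1}/(3K_{0})$ and $\eta'=\delta_{2}$. Restrict
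the family to a smaller compact neighborhood $\Omega'$ of $t_{0}$, on which
the same intervals $A$ work for all $f_{t}$. This does not affect the
constants already chosen. Let $m_{0}$ be the largest $m(A)$, and put
$v=\min(b,1/4)$ and $V=(-v,v)$.

\paragraph{One attempt to hit a target.}
\begin{lem}\label{lem:hit}
Let $\omega\subset\Omega'$ be a long piece of order $n$, and let $Z\subset V$
be an interval. The middle third of $\omega$ contains an interval of length at
least $|Z||\omega|/K$ on which $f_{t}$ has a long return to $V$ that lands in
$Z$ and occurs no later than at time $n+m_{0}$.
\end{lem}
\begin{proof}
Let $\omega^{\circ}$ be the middle third of $\omega$. By
Lemma~\ref{lem:phase}, for $t\in\omega^{\circ}$ the map $f_{t}^{n-1}$ takes an
interval $[u,\xi_{1}(t)]$ monotonically onto an interval $D(t)$ of length at
least $\delta_{2}$. This interval extends from $\xi_{n}(t)$ to a side which
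does not depend on $t$.

The interval $\xi_{n}(\omega^{\circ})$ has length at least $\eta$, so it
contains intervals $A$ of both orientations. Choose $A$, with $m=m(A)$, so
that $f_{t}^{m}$ turns the side just mentioned into the right side. Let
$\omega_{A}$ be the interval of all $t\in\omega^{\circ}$ with
$\xi_{n}(t)\in A$. It is a piece of order $n+m$. The values of $\xi_{n+m}$ at
its two endpoints lie on opposite sides of $V$. So $\xi_{n+m}$ maps a
subinterval of $\omega_{A}$ onto $Z$. This subinterval has length at least
$|Z||\omega|/K$, since
\[ |\xi_{n+m}'|\leq K_{0}L^{m_{0}}|\xi_{n}'|\leq K/|\omega|\; . \]

Let $t$ belong to it. Since $|D(t)|\geq|A|$, the interval $D(t)$ contains the
whole part of $A$ on one side of $\xi_{n}(t)$. The image of this part under
$f_{t}^{m}$ contains $[\xi_{n+m}(t),v]$. Thus $n+m$ is a long return.
\end{proof}

\paragraph{Repeated attempts.}
Fix an interval $Z\subset V$. Let $\cP$ be a proper collection of pieces of
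some order in $\Omega'$. From each long piece remove the interval given by
Lemma~\ref{lem:hit}, and call the remaining collection $\cP'$. By
Fact~\ref{fa:half}, and because only parts of middle thirds are removed,
\[ \frac{2}{3}|\cP|\leq|\cP'|\leq\left(1-\frac{|Z|}{K}\right)|\cP|\; . \]
Each piece $\omega$ leaves at most two pieces, each of weight at most
$K_{0}w(\omega)$. So
\[ w(\cP')\leq 2K_{0}w(\cP)\leq 6K_{0}K_{1}|\cP'|\; . \]
Fix $m_{1}$ with $2^{m_{1}/N}\geq 6K_{0}K_{1}$. By Lemma~\ref{lem:growth},
$\cP'_{m_{1}}$ is proper again, and the procedure can be repeated.

We start at a time $n_{1}$ at which the pieces of $\Omega'$ form a proper
collection. After $i$ rounds we obtain the following. Outside a set of measure
at most $(1-|Z|/K)^{i}|\Omega'|$, the map $f_{t}$ has a long return which
lands in $Z$ by the time $n_{1}+im_{1}+m_{0}$.

Divide $V$ into $k$ equal intervals, and apply this to each of them with
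$i=k^{2}$. The exceptional sets have total measure at most $Kke^{-k/K}$, which
is summable in $k$. By the Borel--Cantelli lemma, for almost every $t$ and all
large $k$, each of the $k$ intervals is hit by a long return before the time
$Kk^{2}$. This gives the first Diophantine condition, with $M$ depending on
$t$.

\paragraph{Recurrence.}
The pieces of order $n$ into which $\Omega'$ is cut have total weight at most
$K$, by Lemma~\ref{lem:growth}. In a piece $\omega$, the set where
$|\xi_{n}|<n^{-2}$ has measure at most $2K_{0}n^{-2}w(\omega)$. Summing over
the pieces and then over $n$, we see that for almost every $t$ the inequality
$|\xi_{n}(t)|\geq n^{-2}$ holds for all large $n$. Only countably many $t$ are
zeros of some $\xi_{n}$ with $n\geq 1$. This gives the second Diophantine
condition, and Theorem 3 is proved.

\subsection{Tent maps}\label{sec:cons}

\paragraph{Transversality.}
For the family $T_{s}$ we can take $B=1$. It is transversal on a small
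interval around $s$ as soon as
\[ \xi_{1}(s),\ldots,\xi_{n_{0}-1}(s)\neq 0\qquad\mbox{and}\qquad
|\xi_{n_{0}}'(s)|>\frac{1}{s-1}\; . \]
We have $\xi_{1}=1$, $\xi_{2}=1-s$ and $\xi_{3}=1+s-s^{2}$. If $s>3/2$, then
$|\xi_{3}'|=2s-1>1/(s-1)$, so $n_{0}=3$ works. If $\sqrt{2}<s\leq 3/2$, then
$\xi_{3}>0$ and $\xi_{4}=(s-1)^{2}(s+1)>0$. In this range
\[ |\xi_{5}'|=4s^{3}-3s^{2}-2s+1>3>\frac{1}{s-1}\; , \]
so $n_{0}=5$ works. By Theorem 3, the set $S$ of all $s\in(\sqrt{2},2)$ for
which $T_{s}$ is Diophantine has full measure.

\paragraph{Proof of Corollary 1.}
By Parry's theorem \cite{parry}, a mixing map $f\in\cE$ of entropy $\log s$ is
conjugate on its core to $T_{s}$. Long returns to small neighborhoods of $0$
are defined topologically. For $s\in S$, the conjugacy and its inverse are
H\"older by Lemma~\ref{lem:holder}. So both Diophantine conditions pass from
$T_{s}$ to $f$, with a smaller $V$ and a larger $M$.

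\paragraph{Proof of Corollary 2.}
Fix $s\in S$ and a number $\kappa>1$ close to $1$. Consider the skew tent maps
\[ g_{\sigma}(x)=\left\{\begin{array}{ll}
1+\kappa\sigma x & \mbox{for } x\leq 0\; ,\\
1-\sigma x & \mbox{for } x\geq 0\; ,
\end{array}\right.\qquad s/\kappa\leq\sigma\leq s\; . \]
Both slopes have modulus between $\sqrt{2}$ and $2$, so these maps belong to
$\cE$ and are mixing. The entropy of $g_{\sigma}$ lies between $\log\sigma$
and $\log\kappa\sigma$, and it depends continuously on $\sigma$ \cite{mv}.
Hence it equals $\log s$ for some $\sigma$. By Parry's theorem, this
$g_{\sigma}$ is conjugate to $T_{s}$ on its core.

A $C^{1}$ diffeomorphism which conjugates two such maps preserves the ratio of
the one-sided derivatives at $0$. The modulus of this ratio is $1$ for $T_{s}$
and $\kappa$ for $g_{\sigma}$. By Theorem 1, the conjugacy is not
quasisymmetric.

\end{document}
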